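\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,9in}]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\agl}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\title[One passive measurement]{Determining a random Schr\"odinger equation from one passive measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the time-harmonic Schr\"odinger equation in $\R^3$ with an unknown potential $V$ and an unknown real source $f+\sigma\dot B$, where $\dot B$ is white noise. Li, Liu and Ma recovered $\sigma^2$ from one realization of the passive far-field pattern, and used incident waves to recover $V$. We show that the passive realization also carries the potential. First, assuming only $\sigma\not\equiv0$, the laws of the passive data of two systems are equivalent if the potentials and the variances agree and the means differ by an element of $\sigma L^2$, and are mutually singular in every other case. Second, an explicit formula recovers the Riesz potential of $V$ on the set $\{\sigma\ne0\}$. Third, almost surely the true potential and the realized source form the only admissible pair that fits the data, under any one of three conditions. One of them is that $\sigma$ jumps at some boundary point of its support; it requires no knowledge of $V$.

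\medskip
\noindent{\bf Keywords:} random Schr\"odinger equation, passive measurement, single realization, Gaussian measures, Radon transform

\noindent{\bf 2020 Mathematics Subject Classification:} 35R30, 35J10, 35R60, 60G30, 44A12
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is about the system
\begin{equation}\label{eq:1}
\left\{\begin{aligned}
&(-\Delta+V-k^2)u=S_\omega:=f+\sigma\dot B(\omega)\quad\text{in }\R^3,\\
&\lim_{r\to\infty}r(\partial_ru-iku)=0,\qquad r=|x|.
\end{aligned}\right.
\end{equation}
Here $k>0$ is the wave number, and $\dot B$ is a real Gaussian white noise on a probability space $(\Omega,\mathcal F,\mathbb P)$ which does not depend on $k$. The potential $V$, the mean $f$ and the standard deviation $\sigma$ belong to the class $\cV$ of real, bounded, compactly supported functions. Almost surely (a.s.), $S_\omega$ belongs to the class $\cS$ of real, compactly supported distributions in $H^{-2}(\R^3)$.

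The direct problem has a unique solution for every pair $(V,S)\in\cV\times\cS$, and
\[
u(r\theta)=\frac{e^{ikr}}{r}\,u^\infty(\theta,k)+O(r^{-2}),\qquad\theta\in\Sp.
\]
We collect the far-field patterns into one function on $\R^3\setminus\{0\}$,
\[
U_{V,S}(k\theta):=4\pi u^\infty(\theta,k).
\]
No wave is sent in, so this measurement is passive. The inverse problem is to find out what the function $U_{V,S_\omega}$, for one fixed $\omega$, says about $V$, $\sigma^2$ and $f$ when all three are unknown.

Li, Liu and Ma \cite{LLM1} proved that this function determines $\sigma^2$ almost surely. To determine $V$ they added incident plane waves from all directions. To determine $f$ they used all realizations and assumed that $V$ is small. The sequels \cite{LLM2,LM} treat other random fields. There too, passive data are used only for the source, and \cite{LLM2} recovers the strength of a random potential from active backscattering. The frequency averages in these works go back to \cite{LPS,CHL}. Qiu, Xu and Zhao \cite{QXZ} recover the mean and the strength of a white noise source from far-field statistics in a known medium.

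Passive recovery of the medium is known in other settings. M\"uller and Hohage \cite{MH} determine an absorbing potential, in the presence of sources of unknown strength, from covariances on two surfaces. They use the whole ensemble, and exterior sources with a known nondegenerate covariance. Helin, Lassas, Oksanen and Saksala \cite{HLOS} determine a metric from one realization of a noise that is white in time as well, observed in a region where it acts. For deterministic sources, one passive measurement determines both a coefficient and the source in one dimension \cite{Fe}, on manifolds under generic assumptions \cite{FK}, and in $\R^3$ under structural assumptions \cite{LU,KL}. We know of no earlier result that extracts the potential in \eqref{eq:1} from one passive realization.

Our first theorem decides exactly which systems one passive realization can tell apart. We regard the law of $U_{V,S_\omega}$ as a Borel measure on $C(\R^3\setminus\{0\})$.

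\begin{thm}\label{thm:A}
Let $V_j,\sigma_j,f_j\in\cV$, $j=1,2$, with $\sigma_1\not\equiv0$, and let $\mu_1,\mu_2$ be the laws of the corresponding passive data. If
\begin{equation}\label{eq:equiv}
V_1=V_2,\qquad\sigma_1^2=\sigma_2^2,\qquad f_1-f_2\in\sigma_1L^2(\R^3),
\end{equation}
then $\mu_1$ and $\mu_2$ are equivalent. Otherwise they are mutually singular.

Moreover, let $V_1\neq V_2$ and fix $k>0$. Then almost surely the far-field pattern of the first system at this one wave number differs from that of every pair $(V_2,S')$ with $S'\in\cS$.
\end{thm}

\begin{rem}
The hypothesis $\sigma_1\not\equiv0$ is necessary, since $\sigma=f=0$ gives zero data for every $V$. An incident wave adds to the data a deterministic term that depends only on $V$. So under \eqref{eq:equiv} the active data have equivalent laws too, and no single realization, passive or active, can identify $f$ beyond its class modulo $\sigma L^2$. On the other hand, $\E U_{V,S_\omega}=U_{V,f}$, which determines $f$ once $V$ is known (Lemma~\ref{lem:inj}). Hence the law of the passive data determines all of $V,\sigma^2,f$ whenever $\sigma\not\equiv0$. This removes the incident waves and the smallness assumption from \cite[Theorem 1.3]{LLM1} for such $\sigma$.
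\end{rem}

The second theorem is constructive. We write
\[
\wh g(\xi)=\int e^{-ix\cdot\xi}g(x)\dd x,\qquad Iq(y)=\int\frac{q(x)}{|x-y|^2}\dd x,\qquad A_K=\{\xi\,;\,K<|\xi|<2K\}.
\]

\begin{thm}\label{thm:B}
Let $V,\sigma,f\in\cV$, $U=U_{V,S_\omega}$ and $p\in\R^3$. Almost surely, as $K\to\infty$ through the integers,
\begin{align}
\frac1{|A_K|}\int_{A_K}U(\xi)\,\ol{U(\xi-p)}\dd\xi&\longrightarrow\wh{\sigma^2}(p),\label{eq:B1}\\
\frac iK\int_{A_K}\big(U(\xi)-\ol{U(-\xi)}\big)\,\ol{U(\xi-p)}\,\frac{\mathrm d\xi}{|\xi|}&\longrightarrow\wh{\sigma^2\,IV}(p).\label{eq:B2}
\end{align}
\end{thm}

Formula \eqref{eq:B1} is a variant of the formula in \cite{LLM1}; the new part is \eqref{eq:B2}. Put
\[
E=\{x\,;\,\sigma(x)\neq0\},\qquad\Sigma=\text{the essential support of }\sigma .
\]
Taking all $p\in\mathbb Q^3$, we obtain $\sigma^2$, and also $IV$ almost everywhere (a.e.) on $E$.

In Theorem~\ref{thm:A} the exceptional null set depends on the competing potential. Our third theorem uses one null set for all competitors. We say that $\sigma$ \emph{has a jump} if there are an open ball $G$ centred at a point of $\partial\Sigma$ and a constant $c>0$ such that $|\sigma|\ge c$ a.e.\ in $G\cap\Sigma$. No regularity of $\partial\Sigma$ is assumed. For example, the indicator function of any compact set of positive measure has a jump.

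\begin{thm}\label{thm:C}
For every $\sigma\in\cV$ there is an event $\Omega_\sigma$ of probability one with the following property. Let $\omega\in\Omega_\sigma$, let $V,V',f\in\cV$ and $S'\in\cS$, and suppose that $U_{V',S'}=U_{V,S_\omega}$. Then $I(V-V')=0$ a.e.\ on $E$. Moreover,
\[
V'=V\quad\text{and}\quad S'=S_\omega
\]
in each of the following cases.
\begin{enumerate}
\item[(a)] $\sigma$ has a jump, and $S'$ is square integrable in $\R^3\setminus\Sigma$.
\item[(b)] $V-V'$ is a polynomial (for example, zero) in some open ball that meets $E$ in a set of positive measure.
\item[(c)] $V=V'$ a.e.\ outside $E$.
\end{enumerate}
\end{thm}

\begin{rem}
The set $\Sigma$ is known from \eqref{eq:B1}, and every source of the form \eqref{eq:1} with variance $\sigma^2$ is square integrable outside $\Sigma$. So if $\sigma$ has a jump, then one passive realization determines $V$, $\sigma^2$ and $S_\omega$. The source may be arbitrarily small and may lie anywhere, and nothing about $V$ is known in advance. By (b), the same conclusion holds for every $\sigma\not\equiv0$ among piecewise polynomial potentials with unknown pieces (that is, potentials that are locally polynomial off a closed null set). It also holds whenever $V$ is known on an open set that meets $E$ in positive measure. Case (c) covers sources that fill the region where $V$ is unknown.
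\end{rem}

\begin{rem}
The event $\Omega_\sigma$ does not depend on $V$ or $f$, so in Theorem~\ref{thm:C} these may be random and correlated with the noise. Also, $U_{V,S}$ is real analytic. Hence Theorems~\ref{thm:A} and \ref{thm:C} hold for data on any nonempty open set of pairs $(\theta,k)$, with the exception of the assertion about a single wave number. We do not prove uniqueness with one null set for \emph{every} $\sigma\not\equiv0$; see Section~\ref{sec:concl}.
\end{rem}

All three proofs use that the source is real. If $V=0$, then $U=\wh S$ and $U(\xi)=\ol{U(-\xi)}$, so any defect in this symmetry is caused by the potential. For Theorem~\ref{thm:C} we compare two pairs with the same data, modulo $L^2$. Only the first Born term of $q=V-V'$ survives. By a formula of Yajima \cite{Ya} (see also Beceanu and Schlag \cite{BS}), this term is a superposition of mirror images of the source. The weight of a mirror plane is a multiple of $(-\partial_s+i|\partial_s|)Rq$, where $R$ is the Radon transform. The main new step is Lemma~\ref{lem:key}, which holds almost surely for all $q$ at once. It shows that the imaginary part of the weight vanishes on the planes that meet $E$. When $\sigma$ has a jump, it shows that the real part also vanishes on a set of these planes of positive measure. The weight lies in a Hardy space, and this forces $q=0$.

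Section~\ref{sec:direct} treats the direct problem, and Section~\ref{sec:born} the first Born term of white noise. Theorem~\ref{thm:B} is proved in Section~\ref{sec:rec}, and Theorems~\ref{thm:A} and \ref{thm:C} in Section~\ref{sec:uniq}. Section~\ref{sec:concl} states what remains open.

\section{Analysis of the direct problem}\label{sec:direct}

\subsection{Preliminaries}

Throughout, $D$ is an open ball centred at the origin that contains the supports of the potentials and sources under discussion. Constants $C$ may depend on $D$, $\sigma$ and the potentials. The pairing $\agl{\cdot,\cdot}$ is bilinear. We write $H^{-m}_D$ for the complex space of elements of $H^{-m}(\R^3)$ supported in $\ol D$.

Let $G_0(k)$ be convolution with $e^{ik|x|}/(4\pi|x|)$. For $V\in\cV$ and $k>0$, let $G_V(k)\colon L^2_{\rm comp}\to H^2_{\rm loc}$ be the outgoing solution operator of $-\Delta+V-k^2$. It depends analytically on $k>0$, and $\agl{G_V(k)g,h}=\agl{g,G_V(k)h}$; see \cite[Chapter 3]{DZ}. Transposition extends it to a map $H^{-2}_{\rm comp}\to L^2_{\rm loc}$. The solution $u_k=G_V(k)S$ satisfies $u_k=G_0(k)(S-Vu_k)$, and therefore
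\begin{equation}\label{eq:U}
U_{V,S}(\xi)=\wh S(\xi)-\wh{Vu_{|\xi|}}(\xi).
\end{equation}
Thus $U_{V,S}$ is real analytic on $\R^3\setminus\{0\}$, and $S\mapsto U_{V,S}$ is continuous from $H^{-2}_D$ to $C(\R^3\setminus\{0\})$. Up to sign conventions, $G_V(k)S_\omega$ is the mild solution of \cite{LLM1}.

We use the following published results.
\begin{enumerate}
\item[(F1)] (Rellich's lemma \cite{CK}.) An outgoing solution of the Helmholtz equation outside a ball vanishes there if its far-field pattern vanishes.
\item[(F2)] (Unique continuation \cite{dFG}.) If $a\in L^\infty(\R^3)$, and $w\in H^2_{\rm loc}(\R^3)$ solves $(-\Delta+a)w=0$ and vanishes on a set of positive measure, then $w=0$.
\item[(F3)] (Density of products \cite{SU}; for bounded potentials see \cite[Chapter 5]{Is}.) Let $a,a',q\in L^\infty(D)$. If $\int_Dq\varphi\varphi'=0$ for all $\varphi,\varphi'\in H^2(D)$ with $(-\Delta+a)\varphi=(-\Delta+a')\varphi'=0$, then $q=0$.
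\item[(F4)] (\cite[Theorem 1.2]{GSU}.) If $w\in H^{-r}(\R^3)$ for some $r$, and both $w$ and $(-\Delta)^{1/2}w$ vanish in a nonempty open set, then $w=0$.
\item[(F5)] (Boundary uniqueness in Hardy spaces \cite{Du}.) If $F\in L^2(\R)$ has Fourier transform supported in $[0,\infty)$ or in $(-\infty,0]$, and $F$ vanishes on a set of positive measure, then $F=0$.
\end{enumerate}

Fix a real orthonormal basis $(e_n)$ of $L^2(D)$. The variables $\gamma_n=\agl{\dot B,e_n}$ are independent standard Gaussians. The embedding $L^2(D)\to H^{-2}(\R^3)$ is Hilbert--Schmidt, so
\[
W:=\sigma\dot B=\sum_n\gamma_n\,\sigma e_n
\]
converges in $H^{-2}_D$, almost surely and in mean square. Its support lies in $\Sigma$. For square summable complex numbers $c_{nl}$, Isserlis' formula gives
\begin{equation}\label{eq:quad}
\E\Big|\sum_{n,l}c_{nl}(\gamma_n\gamma_l-\delta_{nl})\Big|^2\le2\sum_{n,l}|c_{nl}|^2.
\end{equation}

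\subsection{Deterministic lemmas}

In this subsection the sources may be complex. The estimates in the first lemma are standard.

\begin{lem}\label{lem:free}
For $k>0$ and $S\in H^{-2}_D$ we have
\begin{equation}\label{eq:res}
\|G_0(k)S\|_{L^2(D)}\le C(1+k)\|S\|_{H^{-2}},\qquad\|G_0(k)S\|_{L^2(D)}\le Ck^{-1}\|S\|_{L^2},
\end{equation}
and
\begin{equation}\label{eq:smooth}
\int_1^\infty k^{2-2m}\|G_0(k)S\|_{L^2(D)}^2\dd k\le C\|S\|_{H^{-m}}^2,\qquad m=1,2.
\end{equation}
For $g\in L^2(D)$,
\begin{equation}\label{eq:trace}
k^2\int_{\Sp}|\wh g(k\theta)|^2\dd\theta\le C\|g\|_{L^2}^2.
\end{equation}
\end{lem}

\begin{proof}
Fix $T>\operatorname{diam}D$, and put
\[
w(t)=|\nabla|^{-1}\sin(t|\nabla|)S,\qquad w_1(t)=|\nabla|^{-2}(1-\cos(t|\nabla|))S.
\]
For $0\le t\le T$, the $L^2$ norms of $\partial_tw$, $w$ and $w_1$ are at most $C\|S\|_{L^2}$, $C\|S\|_{H^{-1}}$ and $C\|S\|_{H^{-2}}$, respectively. By Kirchhoff's formula, $w(t)=0$ in $D$ for $t\ge T$, and in $D$
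\[
G_0(k)S=\int_0^Te^{ikt}w\dd t=\frac ik\int_0^Te^{ikt}\partial_tw\dd t=e^{ikT}w_1(T)-ik\int_0^Te^{ikt}w_1\dd t.
\]
This gives \eqref{eq:res}, and Plancherel's theorem in $t$ gives \eqref{eq:smooth}. Finally, \eqref{eq:trace} follows from \eqref{eq:res} and the identity $\im\agl{G_0(k)g,\bar g}=\frac k{16\pi^2}\int_{\Sp}|\wh g(k\theta)|^2\dd\theta$.
\end{proof}

For $q\in L^2(D)$ and $S\in H^{-2}_D$, the first Born term $P_qS$ is the tempered distribution defined by
\[
\wh{P_qS}(\xi)=\int e^{-ix\cdot\xi}q(x)\,\big(G_0(|\xi|)S\big)(x)\dd x.
\]
By \eqref{eq:res},
\begin{equation}\label{eq:Pcont}
|\wh{P_qS}(\xi)|\le C(1+|\xi|)\|q\|_{L^2}\|S\|_{H^{-2}}.
\end{equation}

\begin{lem}\label{lem:born}
Let $V,V'\in\cV$ and $S,S'\in H^{-2}_D$.
\begin{enumerate}
\item[(i)] $P_VS\in H^{-1}(\R^3)$. If $S\in H^{-1}_D$, then $P_VS\in L^2(\R^3)$.
\item[(ii)] For some $k_0$, the function $U_{V,S}-\wh S+\wh{P_VS}$ is square integrable on $\{|\xi|>k_0\}$.
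\item[(iii)] If $U_{V,S}=U_{V',S'}$, then $S'-S+P_{V-V'}S\in L^2(\R^3)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{eq:trace} and \eqref{eq:smooth} in polar coordinates for $|\xi|>1$, and from \eqref{eq:Pcont} for $|\xi|\le1$.

For large $k$, the equation $u_k=G_0(k)(S-Vu_k)$ and \eqref{eq:res} give
\[
\|u_k-G_0(k)S\|_{L^2(D)}\le Ck^{-1}\|G_0(k)S\|_{L^2(D)}.
\]
The right side is square integrable in $k$ by \eqref{eq:smooth}. So (ii) follows from \eqref{eq:U} and \eqref{eq:trace}.

For (iii), put $\rho=S'-S$ and apply (ii) to both pairs. All the Fourier transforms involved are locally bounded, so
\[
\rho+P_VS-P_{V'}S'=\rho+P_{V-V'}S-P_{V'}\rho\in L^2(\R^3).
\]
By (i) this gives $\rho\in H^{-1}$. By (i) again, $P_{V'}\rho\in L^2$.
\end{proof}

\begin{lem}\label{lem:inj}
For every $V\in\cV$, the map $S\mapsto U_{V,S}$ is injective on $H^{-2}_D$.
\end{lem}

\begin{proof}
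The kernel $\mathcal N$ of this map is closed in $H^{-2}_D$. It lies in $L^2(D)$, by Lemma~\ref{lem:born}(iii) with $V'=V$ and $S'=0$. By the closed graph theorem, the two norms are equivalent on $\mathcal N$. The embedding $L^2(D)\to H^{-2}_D$ is compact, so $\mathcal N$ has finite dimension.

Let $S\in\mathcal N$ and $g=G_V(1)S$. By (F1), $g$ is supported in $\ol D$. Since $S=(-\Delta+V-1)g$,
\[
G_V(k)S=g+(k^2-1)G_V(k)g.
\]
Taking far-field patterns shows that $g\in\mathcal N$. So $G_V(1)$ maps $\mathcal N$ injectively into itself. If $\mathcal N\neq0$, an eigenvector of this map is a compactly supported eigenfunction of $-\Delta+V$, which contradicts (F2).
\end{proof}

\section{The first Born term of white noise}\label{sec:born}

\subsection{A superposition of reflections}

We label the plane $\{x\cdot\nu=s\}$ by $(\nu,s)\in\Sp\times\R$, with the measure $\mathrm d\nu\dd s$. The Radon transform $Rq(\nu,s)$ is the integral of $q$ over this plane. Its Fourier transform in $s$ is $\wh q(\lambda\nu)$. Hence, for $q\in L^2_{\rm comp}$, we have $Rq(\nu,\cdot)\in H^1(\R)$ for a.e.\ $\nu$. Define
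\begin{equation}\label{eq:L}
L_q(\nu,s)=\frac i{16\pi^3}\int_0^\infty\lambda\,\wh q(-\lambda\nu)e^{-i\lambda s}\dd\lambda=\frac1{16\pi^2}\big(-\partial_s+i|\partial_s|\big)Rq(\nu,s).
\end{equation}
By Plancherel's theorem, $\|L_q\|_{L^2(\Sp\times\R)}$ is a constant multiple of $\|q\|_{L^2}$. Since $\wh{Iq}=2\pi^2|\xi|^{-1}\wh q$, polar coordinates give
\begin{equation}\label{eq:riesz}
\int_{\Sp}L_q(\nu,y\cdot\nu)\dd\nu=\frac i{4\pi^2}\,Iq(y)
\end{equation}
for smooth $q$. By continuity, \eqref{eq:riesz} holds for a.e.\ $y$ when $q\in L^2_{\rm comp}$.

Reflection in the plane $(\nu,s)$, cut off to one side, defines a contraction of $L^2(\R^3)$:
\[
T_{\nu,s}g(y)=1_{\{y\cdot\nu<s\}}\;g\big(y+2(s-y\cdot\nu)\nu\big).
\]
The next formula is due to Yajima \cite{Ya}; see also \cite[Section 5]{BS}. We include the computation to fix the constants.

\begin{lem}\label{lem:refl}
For $q,h\in L^2(D)$ and $g\in C_c^\infty(\R^3)$,
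\[
\agl{P_qh,g}=2\int_{\Sp\times\R}L_q(\nu,s)\agl{h,T_{\nu,s}g}\dd\nu\dd s.
\]
\end{lem}

\begin{proof}
The function $\agl{h,T_{\nu,s}g}$ is bounded and has compact support in $s$. So both sides are continuous in $q$ and $h$, and we may take $q,h\in C_c^\infty(D)$. For $\xi\ne0$, the substitution $\zeta=-\lambda\nu$ gives
\begin{align*}
(2\pi)^3\,\wh{P_qh}(\xi)&=\lim_{\varepsilon\downarrow0}\int\frac{\wh q(\zeta)\wh h(\xi-\zeta)}{|\xi-\zeta|^2-|\xi|^2-i\varepsilon}\dd\zeta
=\lim_{\varepsilon\downarrow0}\int_0^\infty\!\!\int_{\Sp}\frac{\lambda\,\wh q(-\lambda\nu)\wh h(\xi+\lambda\nu)}{\lambda+2\xi\cdot\nu-i\varepsilon/\lambda}\dd\nu\dd\lambda.
\end{align*}
We may replace $\varepsilon/\lambda$ by $\varepsilon$. Indeed, with any $\delta>0$ in this place, the inner integral is at most $C_\xi(1+\lambda)^{-2}\big(1+\big|\log|\lambda-2|\xi||\big|\big)$, and it converges as $\delta\downarrow0$ when $\lambda\neq2|\xi|$. Now insert
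\[
\frac1{a-i\varepsilon}=\frac i2\int_0^\infty e^{-i(a-i\varepsilon)r/2}\dd r
\]
and the definition of $\wh h$. Two integrations by parts in \eqref{eq:L} show that $L_q=O((1+|s|)^{-2})$. So dominated convergence gives
\[
\wh{P_qh}(\xi)=\int\!\!\int_{\Sp}\!\int_0^\infty e^{-i\xi\cdot(y+r\nu)}h(y)L_q(\nu,y\cdot\nu+r/2)\dd r\dd\nu\dd y.
\]
Pairing $P_qh$ with $g$ replaces the exponential by $g(y+r\nu)$. It remains to put $s=y\cdot\nu+r/2$.
\end{proof}

The substitution $x=y+r\nu$, $s=y\cdot\nu+r/2$ also shows that
\begin{equation}\label{eq:kernel}
\int F(\nu,s)\agl{h,T_{\nu,s}g}\dd\nu\dd s=\frac12\iint\frac{F^\sharp(x,y)}{|x-y|^2}\,h(y)g(x)\dd x\dd y
\end{equation}
whenever $F,h,g$ are nonnegative, or are square integrable with $h,g$ of compact support. Here $F^\sharp(x,y)$ is the value of $F$ at the plane that bisects the segment from $y$ to $x$, oriented by $\nu=(x-y)/|x-y|$.

\subsection{One null set for all potentials}

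Fix $\sigma\in\cV$ and a ball $D$ of radius $b$ containing $\Sigma$. Put $\Pi=\Sp\times(-b,b)$. If $h$ and $g$ vanish outside $D$, then $\agl{h,T_{\nu,s}g}=0$ outside $\Pi$. For a nonempty open set $O\subset D$, define
\[
\Phi_O(\nu,s)=\int\frac{\sigma^2(y)\,T_{\nu,s}1_O(y)}{(s-y\cdot\nu)^2}\dd y,\qquad\Pi_O=\{\Phi_O=\infty\}\subset\Pi.
\]

\begin{lem}\label{lem:key}
Almost surely, the following holds for every real $q\in L^2_{\rm comp}(\R^3)$. If $\re P_qW$ is square integrable in $O$, then $\re L_q=0$ a.e.\ on $\Pi_O$. The same is true with $\im$ in place of $\re$.
\end{lem}

\begin{proof}
\textbf{Step 1}: a pathwise formula. Let $(g_m)$ be a real orthonormal basis of $L^2(O)$ made of functions in $C_c^\infty(O)$. Put
\[
N_m(\nu,s)=\sum_l\gamma_l\agl{\sigma e_l,T_{\nu,s}g_m}.
\]
This series converges in $L^2(\Omega\times\Pi)$, because $\sum_l\agl{\sigma e_l,T_{\nu,s}g_m}^2\le\|\sigma\|_\infty^2$. For fixed $q$, Lemma~\ref{lem:refl} and \eqref{eq:Pcont} give, almost surely,
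\begin{equation}\label{eq:path}
\agl{P_qW,g_m}=2\int_\Pi L_qN_m\quad\text{for all }m.
\end{equation}
For fixed $\omega$, both sides are continuous in $q\in L^2(D')$, for any ball $D'$. By separability, almost surely \eqref{eq:path} holds for all $q\in L^2_{\rm comp}$ at once.

\smallskip
\noindent\textbf{Step 2}: test functions built from the noise. For a real array $a=(a_{nm})$ with finitely many nonzero entries, put
\[
g_a=\sum_{n,m}a_{nm}\gamma_ng_m,\qquad N_a=\sum_{n,m}a_{nm}\gamma_nN_m,\qquad M_a(\nu,s)=\sum_{n,m}a_{nm}\agl{\sigma e_n,T_{\nu,s}g_m}.
\]
By \eqref{eq:path}, $\agl{P_qW,g_a}=2\int_\Pi L_qN_a$. The variable $N_a(\nu,s)$ is a quadratic form in $(\gamma_n)$ with mean $M_a(\nu,s)$. Its coefficients are $c_{nl}=\agl{\sigma e_l,T_{\nu,s}\sum_ma_{nm}g_m}$, and $\sum c_{nl}^2\le\|\sigma\|_\infty^2\|a\|_{\ell^2}^2$. So \eqref{eq:quad} gives
\begin{equation}\label{eq:small}
\E\|g_a\|_{L^2(O)}^2+\E\|N_a-M_a\|_{L^2(\Pi)}^2\le C\|a\|_{\ell^2}^2.
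\end{equation}

\smallskip
\noindent\textbf{Step 3}: approximation. Let $F_0\in L^2(\Pi)$ be real and vanish outside $\Pi_O$. We claim that $(0,F_0)$ lies in the closure of the linear space of all pairs $(a,M_a)$ in the real Hilbert space $\ell^2\times L^2(\Pi)$.

It suffices to show that if $(\kappa,F)$ is orthogonal to all these pairs, then $F=0$ a.e.\ on $\Pi_O$. Orthogonality says that the bounded bilinear form
\[
(h,g)\mapsto\int_\Pi F\,\agl{\sigma h,T_{\nu,s}g}\dd\nu\dd s\quad\text{on }L^2(D)\times L^2(O)
\]
has the matrix $(-\kappa_{nm})$. So it is a Hilbert--Schmidt form. By \eqref{eq:kernel}, it has the integrable kernel $\frac12\sigma(y)F^\sharp(x,y)|x-y|^{-2}$ on $O\times D$. This kernel is therefore square integrable. The substitution used for \eqref{eq:kernel} gives
\[
\infty>\frac14\int_D\int_O\frac{\sigma^2(y)F^\sharp(x,y)^2}{|x-y|^4}\dd x\dd y=\frac18\int_\Pi F^2\,\Phi_O.
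\]
Hence $F=0$ a.e.\ on $\Pi_O$, and the claim follows.

\smallskip
\noindent\textbf{Step 4}: conclusion. Let $F_0$ run through a countable dense subset of the real space $L^2(\Pi_O)$. For each $F_0$, choose arrays $a_j$ with $\|a_j\|_{\ell^2}\le2^{-j}$ and $M_{a_j}\to F_0$. By \eqref{eq:small}, almost surely
\[
g_{a_j}\to0\ \text{ in }L^2(O),\qquad N_{a_j}\to F_0\ \text{ in }L^2(\Pi),
\]
for all these $F_0$. This event does not involve $q$. The functions $g_{a_j}$ and $N_{a_j}$ are real. So if $\re P_qW\in L^2(O)$, then on this event
\[
2\int_\Pi(\re L_q)F_0=\lim_{j\to\infty}\agl{\re P_qW,g_{a_j}}=0.
\]
Thus $\re L_q=0$ a.e.\ on $\Pi_O$. The imaginary part is treated in the same way.
\end{proof}

To apply the lemma we need to know that $\Pi_O$ is large.

\begin{lem}\label{lem:planes}
{\rm(i)} Up to a null set, $\Pi_D$ contains $\{R(\sigma^2)>0\}$.

{\rm(ii)} If $\sigma$ has a jump, then $\Pi_{D\setminus\Sigma}$ has positive measure.
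\end{lem}

\begin{proof}
We have
\[
\Phi_O(\nu,s)=\int_0^\infty\frac{d_O(t)}{t^2}\dd t,\qquad d_O(t)=\int_{y\cdot\nu=s-t}\sigma^2(y)1_O(y+2t\nu)\dd y,
\]
where the last integral is over a plane. For small $t$, $d_D(t)=R(\sigma^2)(\nu,s-t)$. For a.e.\ $\nu$, the function $R(\sigma^2)(\nu,\cdot)$ lies in $H^1(\R)$ and so has a continuous representative. This proves (i).

For (ii), let $O=D\setminus\Sigma$ and $m=1_\Sigma$. Take $G$ and $c$ from the definition of a jump; we may assume that $G\subset D$. Suppose that $\Phi_O<\infty$ a.e. Let $\chi\in C_c^\infty(G)$ with $0\le\chi\le1$, and put
\[
\alpha(\nu,s)=R(\chi m)(\nu,s),\qquad\beta(\nu,s)=\nu\cdot R(m\nabla\chi)(\nu,s).
\]
For a.e.\ $\nu$, both lie in $H^1(\R)$ as functions of $s$, and we take their continuous representatives. Write $y^*=y+2t\nu$. For a.e.\ small $t>0$,
\begin{align*}
\alpha(\nu,s-t)-\alpha(\nu,s+t)&=\int_{y\cdot\nu=s-t}\Big[\chi(y)\big(m(y)-m(y^*)\big)+\big(\chi(y)-\chi(y^*)\big)m(y^*)\Big]\dd y\\
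&\le c^{-2}d_O(t)-2t\beta(\nu,s+t)+Ct^2.
\end{align*}
If $\Phi_O(\nu,s)<\infty$, then $d_O(t)/t\to0$ along some sequence of such $t$ tending to $0$. Dividing by $2t$, we get $\partial_s\alpha-\beta\ge0$ a.e. But $\partial_s\alpha-\beta$ is odd under $(\nu,s)\mapsto(-\nu,-s)$. Hence $\partial_s\alpha=\beta$.

Taking Fourier transforms in $s$ gives $-|\xi|^2\,\wh{\chi m}=i\xi\cdot\wh{m\nabla\chi}$, which means that
\[
\dv(\chi\nabla m)=0.
\]
By linearity this holds for all $\chi\in C_c^\infty(G)$. Applying it to $\chi$ and to $x_j\chi$ gives $\chi\,\partial_jm=0$. So $m$ is a.e.\ constant in $G$. This is impossible, because both $G\cap\Sigma$ and $G\setminus\Sigma$ have positive measure.
\end{proof}

\section{The recovery formulas}\label{sec:rec}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
\textbf{Step 1}: reduction to quadratic forms in the noise. Put
\[
Z(\xi)=i\big(U(\xi)-\ol{U(-\xi)}\big),\qquad Y(\xi)=\iint e^{-ix\cdot\xi}\,V(x)\frac{\sin(|\xi||x-y|)}{4\pi|x-y|}\,W(y)\dd y\dd x.
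\]
Here the $y$-integral means $\im G_0(|\xi|)W$, so $Y$ is the Fourier transform of $\im P_VW$. Let $\|\cdot\|_K$ be the $L^2$ norm on $\{K/2<|\xi|<3K\}$. For large $K$, this set contains $A_K$ and $A_K-p$.

We have $W\in H^{-2}$ and $f\in L^2$. Since $S_\omega$ is real, $\wh{S_\omega}(\xi)=\ol{\wh{S_\omega}(-\xi)}$. So Lemma~\ref{lem:born}(i),(ii) gives, almost surely,
\[
\|\wh W\|_K=o(K^2),\qquad\|U-\wh W\|_K=o(K),\qquad\|Y\|_K=o(K),\qquad\|Z-2Y\|_K=o(1).
\]
By the Cauchy--Schwarz inequality, the left sides of \eqref{eq:B1} and \eqref{eq:B2} differ by $o(1)$ from
\[
Q_1=\frac1{|A_K|}\int_{A_K}\wh W(\xi)\,\ol{\wh W(\xi-p)}\dd\xi\quad\text{and}\quad Q_2=\frac2K\int_{A_K}Y(\xi)\,\ol{\wh W(\xi-p)}\,\frac{\mathrm d\xi}{|\xi|},
\]
respectively.

\smallskip
\noindent\textbf{Step 2}: the expectations. The It\^o isometry gives $\E Q_1=\wh{\sigma^2}(p)$. Using also $\int_{\Sp}e^{ik\theta\cdot z}\dd\theta=4\pi\sin(k|z|)/(k|z|)$, we find
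\[
\E Q_2=\iint\frac{V(x)\sigma^2(y)e^{-ip\cdot y}}{|x-y|^2}\Big(\frac2K\int_K^{2K}\sin^2(k|x-y|)\dd k\Big)\dd x\dd y.
\]
By dominated convergence, $\E Q_2\to\wh{\sigma^2IV}(p)$.

\smallskip
\noindent\textbf{Step 3}: the variances. We have $Q_j=\sum_{n,l}\gamma_n\gamma_l\,(\mathcal A_je_n,\mathcal Be_l)_{L^2(A_K)}$, where
\[
\mathcal Bh=\wh{\sigma h}(\cdot-p),\qquad\mathcal A_1h=\frac{\wh{\sigma h}}{|A_K|},\qquad\mathcal A_2h=\frac2{K|\xi|}\,\wh{\im P_V(\sigma h)}\qquad(h\text{ real}).
\]
The operator norm of $\mathcal B$ is bounded independently of $K$. Moreover, $\|\mathcal A_1\|_{\rm HS}^2=\|\sigma\|_{L^2}^2/|A_K|\le CK^{-3}$, and by \eqref{eq:trace}
\[
\|\mathcal A_2\|_{\rm HS}^2\le\frac C{K^4}\int_K^{2K}\!\!\iint_{D\times D}\frac{V^2(x)\sigma^2(y)}{|x-y|^2}\dd x\dd y\dd k\le CK^{-3}.
\]
So \eqref{eq:quad} gives $\E|Q_j-\E Q_j|^2\le CK^{-3}$. This is summable over the integers $K$, and hence $Q_j-\E Q_j\to0$ almost surely.
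\end{proof}

\section{Uniqueness of the potential and the source}\label{sec:uniq}

\subsection{Comparison of two systems}

We start with the assertion about a single wave number. Taking imaginary parts removes a real source and leaves an interior transmission problem, much as in thermoacoustic tomography \cite{FH}.

\begin{lem}\label{lem:one}
Let $V,V',\sigma,f\in\cV$ with $V\neq V'$ and $\sigma\not\equiv0$, and let $k>0$. Almost surely, there is no $S'\in\cS$ such that $U_{V',S'}=U_{V,S_\omega}$ on the sphere $|\xi|=k$.
\end{lem}

\begin{proof}
Let $q=V-V'$, $H=-\Delta+V-k^2$ and $H'=-\Delta+V'-k^2$. Let $D$ contain the supports of $V,V',\sigma,f$.

We claim that there is a real $\varphi'\in H^2(D)$ with $H'\varphi'=0$ and
\[
w:=\im G_V(k)(q\varphi')\not\equiv0.
\]
Suppose not. Then $z=G_V(k)(q\varphi')$ is real for every real solution $\varphi'$. A real outgoing solution has zero far-field pattern, so $z\in H^2_0(D)$ by (F1). Therefore
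\[
\int_Dq\varphi'\varphi=\int_D(Hz)\varphi=0
\]
for all $\varphi\in H^2(D)$ with $H\varphi=0$. By linearity this holds for complex solutions $\varphi'$ too. Then (F3) gives $q=0$, a contradiction.

Fix $\varphi'$ and $w$ as in the claim. They do not depend on $\omega$ or $S'$. Suppose that $S'\in\cS$ gives the same far-field pattern as $S_\omega$. The functions
\[
v=\im G_V(k)S_\omega,\qquad v'=\im G_{V'}(k)S'
\]
solve $Hv=0$ and $H'v'=0$ in $\R^3$, so they lie in $H^2_{\rm loc}$. They agree outside a large ball by (F1), and hence outside $D$ by analyticity. Thus $v'-v\in H^2_0(D)$ and $H'(v'-v)=qv$. Integrating against $\varphi'$ and using the symmetry of $G_V(k)$, we get
\[
0=\int_Dq\varphi'v=\agl{S_\omega,w}.
\]
The right side is a Gaussian variable with variance $\|\sigma w\|_{L^2}^2$. Since $Hw=0$ and $w\not\equiv0$, this variance is positive by (F2). So $\agl{S_\omega,w}\ne0$ almost surely.
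\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The last assertion is Lemma~\ref{lem:one}. Let $D$ contain all six supports, and let $\cS_D$ be the separable Hilbert space of real elements of $H^{-2}_D$. The map $\Lambda_V\colon S\mapsto U_{V,S}$ from $\cS_D$ to $C(\R^3\setminus\{0\})$ is continuous, and it is injective by Lemma~\ref{lem:inj}. By the Lusin--Souslin theorem \cite[Theorem 15.1]{Ke}, it maps Borel sets to Borel sets.

If $V_1\ne V_2$, the set $\Lambda_{V_2}(\cS_D)$ has $\mu_2$-measure one. It has $\mu_1$-measure zero by Lemma~\ref{lem:one}.

If $\sigma_1^2\neq\sigma_2^2$, choose $p$ with $\wh{\sigma_1^2}(p)\ne\wh{\sigma_2^2}(p)$. Then \eqref{eq:B1} separates $\mu_1$ from $\mu_2$.

Finally, let $V_1=V_2$ and $\sigma_1^2=\sigma_2^2$. Then $\sigma_1\dot B$ and $\sigma_2\dot B$ have the same centred Gaussian law on $\cS_D$, and its Cameron--Martin space is $\sigma_1L^2$. By the Cameron--Martin theorem \cite[Theorem 2.4.5]{Bo}, the translates of this law by $f_1$ and $f_2$ are equivalent if $f_1-f_2\in\sigma_1L^2$, and mutually singular otherwise. The map $\Lambda_{V_1}$ preserves both relations.
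\end{proof}

\subsection{Comparison with all pairs at once}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Fix a ball $D$ containing $\Sigma$. Let $\Omega_\sigma$ be the event on which $W\in\cS$ is supported in $\Sigma$ and Lemma~\ref{lem:key} holds for both $O=D$ and $O=D\setminus\Sigma$. Take $\omega,V,V',f,S'$ as in the theorem, and put $q=V-V'$. By Lemma~\ref{lem:inj}, it suffices in each case to prove that $q=0$.

Apply Lemma~\ref{lem:born} in a ball that contains all the supports. Part (i) gives $P_qf\in L^2$, so part (iii) gives
\begin{equation}\label{eq:main}
S'-S_\omega+P_qW\in L^2(\R^3).
\end{equation}
Since $S'-S_\omega$ is real, $\im P_qW\in L^2(\R^3)$. By Lemma~\ref{lem:key},
\begin{equation}\label{eq:im}
\im L_q=0\quad\text{a.e.\ on }\Pi_D.
\end{equation}
Lemma~\ref{lem:planes}(i) now gives
\[
\int_{\Sp}\int\sigma^2(y)\,|\im L_q(\nu,y\cdot\nu)|\dd y\dd\nu=\int R(\sigma^2)\,|\im L_q|\dd\nu\dd s=0.
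\]
By \eqref{eq:riesz}, $Iq=0$ a.e.\ on $E$. This is the first assertion.

\smallskip
\noindent\textbf{Case (a).} In $O=D\setminus\Sigma$, both $S'$ and $S_\omega=f$ are square integrable. So $\re P_qW\in L^2(O)$ by \eqref{eq:main}, and Lemma~\ref{lem:key} gives $\re L_q=0$ a.e.\ on $\Pi_O$. Since $\Pi_O\subset\Pi_D$, \eqref{eq:im} shows that $L_q=0$ a.e.\ on $\Pi_O$. This set has positive measure by Lemma~\ref{lem:planes}(ii).

Hence, for all $\nu$ in a set of positive measure, $L_q(\nu,\cdot)$ lies in $L^2(\R)$ and vanishes on a set of positive measure. By \eqref{eq:L} and (F5), $\wh q(-\lambda\nu)=0$ for these $\nu$ and all $\lambda>0$. The real analytic function $\wh q$ thus vanishes on a set of positive measure in $\R^3$, and $q=0$.

\smallskip
\noindent\textbf{Case (b).} We use the argument from interior tomography in \cite{IM1,IM2}. Let $G$ be the ball in (b), and choose $N$ so that $\partial^\alpha q=0$ in $G$ whenever $|\alpha|=N$. For these $\alpha$, the distribution $\partial^\alpha Iq=|x|^{-2}*\partial^\alpha q$ is real analytic in $G$. Hence $Iq$ is real analytic in $G$. It vanishes a.e.\ on $G\cap E$, which has positive measure, so it vanishes in $G$.

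Now $Iq\in H^1(\R^3)$, and both $\partial^\alpha Iq$ and $(-\Delta)^{1/2}\partial^\alpha Iq=2\pi^2\partial^\alpha q$ vanish in $G$. By (F4), $\partial^\alpha q=0$ in $\R^3$ for all $|\alpha|=N$. Since $q$ has compact support, $q=0$.

\smallskip
\noindent\textbf{Case (c).} Here $q\,Iq=0$ a.e.\ in $\R^3$. Therefore
\[
0=\int q\,Iq\dd x=\frac1{4\pi}\int\frac{|\wh q(\xi)|^2}{|\xi|}\dd\xi,
\]
and $q=0$.
\end{proof}

\section{Conclusions}\label{sec:concl}

As soon as the noise is present, one passive realization of \eqref{eq:1} distinguishes any two potentials, any two variances, and any two means that differ modulo $\sigma L^2$. It distinguishes nothing more. Under any of the conditions of Theorem~\ref{thm:C}, it also singles out the true potential and the realized source among all admissible pairs at once.

One question is left open. Fix $V$, $f$ and an arbitrary $\sigma\not\equiv0$. Is it almost surely true that no pair $(V',S')\in\cV\times\cS$ with $V'\ne V$ gives the same data? Theorem~\ref{thm:A} excludes each fixed $V'$, but its null set depends on $V'$. Theorem~\ref{thm:C} shows that any competitor satisfies $I(V-V')=0$ a.e.\ on $E$. The typical undecided case is a smooth $\sigma$ whose support lies strictly inside the region where $V$ is unknown. Since our proof of Theorem~\ref{thm:C} discards all square integrable terms, a new idea seems to be needed there.

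\end{document}
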